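\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\title{The exact Stieltjes order of hypergeometric functions with arbitrary positive parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
\parbox{12cm}{\small\textbf{Abstract.} We give an elementary necessary condition for ${}_{q+1}F_q$ to be a generalized Stieltjes function of a given order, and prove that it becomes sufficient after a logarithmic shift of one parameter. This determines the exact Stieltjes order for large parameters, with an error term that cannot be improved in general. We also characterize when the order $\sigma$ of ${}_{q+1}F_q(\sigma,A;B;-z)$ is exact, and show that no criterion made of finitely many polynomial inequalities describes the positivity of the representing measure.}
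\end{center}

\paragraph{1. Introduction.}
A generalized Stieltjes function of order $\alpha>0$ is a function of the form
\begin{equation}\label{eq:S}
f(z)=\int_{[0,\infty)}\frac{\rho(dt)}{(1+tz)^{\alpha}}+\frac{C}{z^{\alpha}},\qquad z\in\mathbb{C}\setminus(-\infty,0],
\end{equation}
with a non-negative measure $\rho$ and $C\ge0$. The class $S_\alpha$ of such functions grows with $\alpha$. The number $\alpha^*=\inf\{\alpha:f\in S_\alpha\}$ is the exact Stieltjes order of $f$, and $f\in S_{\alpha^*}$ when $0<\alpha^*<\infty$; see \cite{KPorder,KP12}. We put $\alpha^*=\infty$ if $f$ lies in none of the classes.

Our subject is the function
\begin{equation}\label{eq:f}
f(z)={}_{q+1}F_q(\sigma,A;B;-z)=\sum_{n=0}^\infty\frac{(\sigma)_n(a_1)_n\cdots(a_q)_n}{(b_1)_n\cdots(b_q)_n\,n!}(-z)^n
\end{equation}
with positive parameters. We always number $A$ so that $a_1=\min A$, and write
\[
\psi=\sum_{j=1}^q(b_j-a_j),\qquad v(t)=\sum_{j=1}^q(t^{a_j}-t^{b_j}),\qquad U(s)=\prod_{j=1}^q\frac{\Gamma(s+a_j)}{\Gamma(s+b_j)}.
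\]
If $\psi>0$, then $U(s)=\int_0^1t^{s-1}G(t)\,dt$ for $\Re s>-a_1$, where $G$ is Meijer's function $G^{q,0}_{q,q}(t\,|\,B;A)$ \cite{KP12}. The notation $B\prec^WA$ means that, for each $n$, the sum of the $n$ smallest entries of $A$ is at most the corresponding sum for $B$. Karp and Prilepkina \cite[Theorem~3]{KP12} proved the following.

\begin{theorem}\label{th:KP}
If $B\prec^WA$ and $0<\sigma\le a_1$, then $f$ has exact Stieltjes order $\sigma$.
\end{theorem}

The majorization condition comes from Alzer \cite{Alzer}. By a lemma of Grinshpan and Ismail \cite{GI}, $U$ is logarithmically completely monotonic exactly when $v\ge0$ on $(0,1)$. This weaker condition therefore also gives $f\in S_\sigma$ \cite{KP16,KP17}, and it is the most general sufficient condition known to us. Kadankova, Simon and Wang \cite[Section~1.2]{KSW} survey the equivalent moment problem. They note that $B\prec^WA$ is necessary for $q\le2$, and ask whether $v\ge0$ is necessary for all $q$.

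In Section~2 we remove the restriction on $\sigma$ and characterize the exactness of the order. We also show that $v\ge0$ is not necessary, and that for $q\ge3$ there is no semialgebraic criterion. The main result is in Section~3. Put
\[
\varphi(x,\tau)=\tau\arctan\frac{\tau}{x}-\frac x2\log\Big(1+\frac{\tau^2}{x^2}\Big)=\frac12\int_x^\infty\log\Big(1+\frac{\tau^2}{y^2}\Big)dy,
\]
and write $B\lhd A$ if $a_1\le\min B$ and
\begin{equation}\label{eq:lhd}
\sum_{j}\varphi(s+b_j,\tau)\le\sum_{j}\varphi(s+a_j,\tau)\qquad\text{for all } s>-a_1,\ \tau>0.
\end{equation}
We prove that $B\lhd A$ is necessary for $f\in S_\sigma$, and sufficient once $a_1$ is lowered by $C_q\log(2+\sum|b_j-a_j|)$. A companion criterion needs a shift of order $\log^3$, with a constant independent of $q$. In Section~4 we multiply all parameters by $\lambda$ and obtain $\alpha^*=\kappa\lambda+O(\log\lambda)$, where $\kappa$ is defined by (\ref{eq:lhd}). Section~5 shows that the orders $\log^3$ and $\log\lambda$ are both attained. Thus our conditions are not an exact criterion, but the size of the gap is best possible.

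The saddle point method was used to deduce positivity of the coefficients of high powers of a polynomial from the inequality $|p(z)|<p(|z|)$ by De Angelis \cite{DA} and by Michelen and Sahasrabudhe \cite{MS1}; see also \cite{BE}. The reflection argument in Lemma~\ref{lm:third} is adapted from work on quantitative forms of Marcinkiewicz's theorem \cite{MS2,EF,DGTT}.

\paragraph{2. When the order $\sigma$ is exact.}
Call a pair $(A,B)$ of real vectors of equal length \emph{admissible} if $U$ is completely monotonic on some half-line $(s_0,\infty)$. For $\psi>0$ this means that $G\ge0$ on $(0,1)$. Admissibility is invariant under a common translation of all entries. It is preserved when an $a_j$ is lowered or a $b_j$ is raised, because $\Gamma(s+a)/\Gamma(s+b)$ is completely monotonic for $a\le b$. Gauss's integral for the digamma function gives, for large $s$,
\begin{equation}\label{eq:k}
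-\frac{U'(s)}{U(s)}=\int_0^\infty e^{-su}k(u)\,du,\qquad k(u)=\frac{v(e^{-u})}{1-e^{-u}}.
\end{equation}
The first two lemmas are standard in substance.

\begin{lemma}\label{lm:nec}
If $(A,B)$ is admissible, then $U$ is the Laplace transform of a non-negative measure on $[0,\infty)$ for $\Re s>-a_1$. Moreover $\psi\ge0$ and
\begin{equation}\label{eq:R}
a_1\le\min B,\qquad |U(s+i\tau)|\le U(s)\quad\text{for all } s>-a_1,\ \tau\in\mathbb{R}.
\end{equation}
\end{lemma}
\textbf{Proof.} Bernstein's theorem gives the measure. The abscissa of convergence of its transform is a singular point \cite[Chapter~II, Theorem~5b]{Widder}, so the transform converges for $\Re s>-a_1$. This gives the last inequality. It also shows that $U$ has no zero on $(-a_1,\infty)$, so no $b_j$ is less than $a_1$. Finally, $U(s)\sim s^{-\psi}$ is bounded as $s\to\infty$.~$\square$

\begin{lemma}\label{lm:equiv}
The function (\ref{eq:f}) belongs to $S_\alpha$ if and only if the pair $((\sigma,A),(\alpha,B))$ is admissible. In particular, $f\in S_\sigma$ if and only if $(A,B)$ is admissible.
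\end{lemma}
\textbf{Proof.} Put $V(s)=U(s)\Gamma(s+\sigma)/\Gamma(s+\alpha)$. If the pair is admissible, then $V(s)/V(0)=\int_{(0,1]}t^s\rho(dt)$ for $s\ge0$, and the binomial series gives (\ref{eq:S}).

Conversely, let (\ref{eq:S}) hold. Then $C=0$, and differentiation at $0+$ gives $\int t^n\rho(dt)=V(n)/V(0)$. These moments grow at most polynomially. Hence $\rho$ lives on $[0,1]$ and the moments are bounded. By Stirling's formula $V$ is then bounded for $\Re s\ge1$. The bounded analytic functions $V(s)/V(0)$ and $\int_{(0,1]}t^s\rho(dt)$ agree at the positive integers, which violate the Blaschke condition. So they coincide.~$\square$

Entries common to $A$ and $B$ can be deleted without changing $f$.

\begin{theorem}\label{th:exact}
Let $\sigma>0$, and let $(A,B)$ be an admissible pair of positive vectors without common entries. The exact order of $f$ equals $\sigma$ if and only if one of the following holds:
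\[
\text{\rm(i) }\sigma\le a_1;\qquad\text{\rm(ii) }\psi=0;\qquad\text{\rm(iii) }\psi>0\text{ and }G\text{ has a zero in }(0,1).
\]
If $v\ge0$ on $(0,1)$, in particular if $B\prec^WA$, case {\rm(iii)} does not occur.
\end{theorem}
\textbf{Proof.} In cases (i) and (ii) the pair $((\sigma,A),(\alpha,B))$ violates Lemma~\ref{lm:nec} for every $\alpha<\sigma$. So assume $\sigma>a_1$ and $\psi>0$, and fix $0<\varepsilon_0<\min(\psi,\sigma-a_1)$. For $0\le\varepsilon\le\varepsilon_0$ the function $V_\varepsilon(s)=U(s)\Gamma(s+\sigma)/\Gamma(s+\sigma-\varepsilon)$ is the Laplace transform of
\[
g_\varepsilon(x)=\frac1{2\pi i}\int_H V_\varepsilon(s)e^{sx}ds,\qquad x>0.
\]
Here $H$ consists of two rays in the directions $\pm3\pi/4$ from a real vertex greater than $-a_1$. We have $g_0(x)=G(e^{-x})$, and $g_\varepsilon(x)$ is jointly continuous in $(\varepsilon,x)$.

Take the vertex at $1/x$. Stirling's formula $V_\varepsilon(s)=s^{\varepsilon-\psi}(1+O(1/s))$ gives
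\[
g_\varepsilon(x)=x^{\psi-\varepsilon-1}\big(1/\Gamma(\psi-\varepsilon)+O(x)\big),\qquad x\to0.
\]
Next move the vertex slightly to the left of $-a_1$. If $a_1$ occurs $p$ times in $A$, the residue gives
\[
g_\varepsilon(x)=c_\varepsilon x^{p-1}e^{-a_1x}(1+O(1/x)),\qquad x\to\infty.
\]
The constant $c_\varepsilon$ is continuous in $\varepsilon$, and it is positive because $a_1<\min B$ and $a_1<\sigma-\varepsilon$. Both estimates are uniform in $\varepsilon$. Hence, if $g_0>0$ on $(0,\infty)$, then $g_\varepsilon>0$ for small $\varepsilon$, and $f\in S_{\sigma-\varepsilon}$ by Lemma~\ref{lm:equiv}.

Conversely, if $\sigma$ is not exact, then $g_\varepsilon\ge0$ for some $\varepsilon\in(0,\varepsilon_0]$. Now $g_0$ is the convolution of $g_\varepsilon$, which is positive near $0$, with the positive function $e^{-(\sigma-\varepsilon)x}(1-e^{-x})^{\varepsilon-1}/\Gamma(\varepsilon)$. So $g_0$ has no zeros.

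The last assertion is in \cite{KP16}, and we recall the argument. By (\ref{eq:k}), $xg_0(x)=\int_0^xg_0(x-u)k(u)\,du$. If $k\ge0$ and $k(0+)=\psi>0$, this excludes a first zero of $g_0$.~$\square$

A set is semialgebraic if it is a finite Boolean combination of sets defined by polynomial inequalities.

\begin{theorem}\label{th:example}
For $c>0$ and $d>1$ the pair $A=(0,c+2,c+d)$, $B=(1,c,c+d+2)$ is admissible if and only if
\begin{equation}\label{eq:curve}
c(c+1)\ge d(d-1)\Big(\frac{d-1}{d+1}\Big)^{c+d}.
\end{equation}
For $q\ge3$ the set of admissible pairs is not semialgebraic, and the condition $v\ge0$ is not necessary for admissibility.
\end{theorem}
\textbf{Proof.} With $a=c+d$ we have $U(s)=(s+c)(s+c+1)/[s(s+a)(s+a+1)]$, so
\[
G(t)=\frac{c(c+1)}{a(a+1)}-\frac{d(d-1)}{a}t^a+\frac{d(d+1)}{a+1}t^{a+1}.
\]
The minimum is at $t_0=(d-1)/(d+1)$ and equals $[c(c+1)-d(d-1)t_0^a]/[a(a+1)]$. This proves the criterion. The values $c=1$, $d=5$ satisfy it and give
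\begin{equation}\label{eq:ex}
A=(0,3,6),\qquad B=(1,1,8),\qquad v(3/4)=-17/4^8<0.
\end{equation}

The left side of (\ref{eq:curve}) increases with $c$ and the right side decreases. So (\ref{eq:curve}) reads $c\ge c(d)$, with $c(d)>0$ real analytic on $(1,\infty)$. If the admissible set were semialgebraic, $c(d)$ would be algebraic on an interval. Take logarithms in the case of equality and differentiate. This shows that $(c'(d)+1)\log\frac{d-1}{d+1}$ would be algebraic, which forces $c'\equiv-1$ and contradicts $c>0$. For $q>3$, append equal entries to $A$ and $B$.~$\square$

\textbf{Remark.} Example (\ref{eq:ex}) answers the question from \cite{KSW} in the negative. After a translation, equality in (\ref{eq:curve}) gives instances of case (iii) of Theorem~\ref{th:exact}. By Lemma~\ref{lm:equiv}, the exact order of ${}_3F_2$ is not a semialgebraic function of its parameters.

\paragraph{3. Positivity of the representing measure.}
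For a real function $\omega$ on $(0,\infty)$ put
\[
I[\omega](s,\tau)=\int_0^\infty e^{-su}(1-\cos\tau u)\,\omega(u)\frac{du}u,
\]
and use the same notation for measures. Since $I[1]=\frac12\log(1+\tau^2/s^2)$, the two sides of (\ref{eq:lhd}) differ by $I[v(e^{-u})/u]$. By (\ref{eq:k}), $\log U(s)-\log|U(s+i\tau)|=I[k]$.

In the next two lemmas $\omega$ is measurable, $|\omega|\le N$, and $I[\omega]\ge0$ for all $s,\tau>0$. Let $h$ be analytic for $\Re w>0$ and real on $(0,\infty)$, with $h'(w)=-\int_0^\infty e^{-wu}\omega(u)\,du$. The assumption on $I[\omega]$ says that
\begin{equation}\label{eq:ridge}
\Re h(s+i\tau)\le h(s).
\end{equation}
Hence $h''\ge0$ on $(0,\infty)$, and $h'\le0$ there because $h'(\infty)=0$. Also $|h'(w)|\le N/\Re w$ and $h''(1)\le N$. Every dilate $h(sw)$, $s>0$, has the same properties, since it corresponds to $\omega(u/s)$.

\begin{lemma}\label{lm:third}
With $\delta=1/(3200\log(2+N))$ we have
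\begin{equation}\label{eq:third}
|h'''(w)|\le(h''(1)+1)/\delta\qquad\text{for }|w-1|\le\delta.
\end{equation}
If $h''$ is a rational function of degree at most $2q$ with all poles in $(-\infty,0]$, then (\ref{eq:third}) also holds with some $\delta=\delta_q\le1/4$ depending only on $q$.
\end{lemma}
\textbf{Proof.} Let $r=1/(40\log(2+N))$ and $0<y\le r$. On the rectangle $|x-1|\le1/2$, $0\le\tau\le y$, consider the harmonic functions
\begin{align*}
Z&=\Re h(x+i\tau)-\Re h(x+i(2y-\tau)),\\
Y&=4Ny\,\frac{\cosh(\pi(x-1)/2y)}{\cosh(\pi/4y)}\,\sin\frac{\pi(y-\tau)}{2y}.
\end{align*}
Both vanish for $\tau=y$. Both are non-negative for $\tau=0$, by (\ref{eq:ridge}). On the vertical sides $|Z|\le4N(y-\tau)\le Y$. Hence $Z+Y\ge0$ throughout. Divide by $y-\tau$ and let $\tau\to y$. For $|x-1|\le1/4$ we obtain
\[
\Im h'(x+iy)\ge-2\pi Ne^{-\pi/8y}\ge-32Ny\,e^{-\pi/16r}\ge-y.
\]
Thus $p(w)=h'(w)+w=\sum p_n(w-1)^n$ has real coefficients, and $\Im p\ge0$ in the upper half of the disk $|w-1|\le r$. We have
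\[
p_nr^n=\frac2\pi\int_0^\pi\Im p(1+re^{i\theta})\sin n\theta\,d\theta,\qquad n\ge1,
\]
and $|\sin n\theta|\le n\sin\theta$. This gives Rogosinski's bound $|p_n|\le np_1r^{1-n}$, where $p_1=h''(1)+1$. Summing the series yields $|h'''|=|p''|\le80p_1/r$ for $|w-1|\le r/2$, which proves (\ref{eq:third}).

In the rational case it suffices, by Cauchy's estimate, to show that $|h''|\le K_qh''(1)$ on the disk $|w-1|\le1/2$. Suppose not. Then there are functions $h_n$ satisfying (\ref{eq:ridge}), with $h_n(1)=h_n'(1)=0$ and $h_n''(1)\to0$, such that $\max|h_n''|=1$ on this disk and
\[
h_n''(w)=P_n(w)\Big/\prod_{j=1}^{2q}\big(1+\theta_{jn}(w-1)\big),\qquad 0\le\theta_{jn}\le1,\quad\deg P_n\le2q.
\]
The polynomials $P_n$ are bounded. So a subsequence of $h_n$ converges locally uniformly in $|w-1|<1$ to a function $c(w-1)^m+\cdots$ with real $c\ne0$ and $m\ge3$. Then (\ref{eq:ridge}) implies $c\cos m\theta\le c\cos^m\theta$ for all $\theta$. This fails at $\theta=2\pi/m$ if $c>0$, and at $\theta=\pi/m$ if $c<0$.~$\square$

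\begin{lemma}\label{lm:saddle}
Suppose that every dilate of $h$ satisfies (\ref{eq:third}) with the same $\delta\le1/4$. Then $e^{h(w)}w^{-L}$ is completely monotonic on $(0,\infty)$ for $L=1000\,\delta^{-2}\log((2+N)/\delta)$.
\end{lemma}
\textbf{Proof.} For $\Re w\ge s>0$ the function is bounded by $e^{h(s)}|w|^{-L}$. It is therefore the Laplace transform of
\[
g(x)=\frac1{2\pi}\int_{-\infty}^\infty e^{\Phi(s+i\tau)}d\tau,\qquad\Phi(w)=h(w)-L\log w+xw,\quad x>0,
\]
where $s>0$ is arbitrary. Fix $x$. On $(0,\infty)$ the derivative $\Phi'$ increases from $-\infty$ to $x$, and we choose $s$ with $\Phi'(s)=0$. After a dilation we may assume $s=1$.

Put $V=\Phi''(1)=h''(1)+L$, so that $L\le V\le N+L$. For $|\tau|\le\delta$, (\ref{eq:third}) gives $|\Phi'''(1+i\tau)|\le V/\delta+2L\le2V/\delta$. Hence
\[
\Phi(1+i\tau)-\Phi(1)=-V\tau^2/2+E,\qquad|E|\le V|\tau|^3/(3\delta)\le V\tau^2/3.
\]
Since $\delta\sqrt V\ge24$, the integral of $e^{-V\tau^2/2}$ over $|\tau|\le\delta$ exceeds $2V^{-1/2}$. The error caused by $E$ is at most
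\[
\int_{-\infty}^\infty\frac{V|\tau|^3}{3\delta}e^{-V\tau^2/6}d\tau=\frac{12}{\delta V}\le\frac12V^{-1/2}.
\]
By (\ref{eq:ridge}), the range $|\tau|>\delta$ contributes at most
\[
\int_{|\tau|>\delta}(1+\tau^2)^{-L/2}d\tau\le\pi(1+\delta^2)^{1-L/2}\le4e^{-L\delta^2/3}.
\]
With $X=(2+N)/\delta\ge8$, the last quantity is at most $4X^{-333}$, while $V\le1001X^3$. So it is less than $V^{-1/2}$, and $g(x)>0$.~$\square$

For a pair with $a_1\le\min B$, set $A_L=(a_1-L,a_2,\ldots,a_q)$ and
\[
D=\sum_j|b_j-a_j|,\qquad N=\sup_{0<t<1}\frac{|v(t)|}{t^{a_1}(1-t)}\le D+q.
\]

\begin{theorem}\label{th:main}
There are an absolute constant $C$ and constants $C_q$ with the following properties.

{\rm(a)} If $(A,B)$ is admissible, then (\ref{eq:R}) holds. If (\ref{eq:R}) holds, then $B\lhd A$.

{\rm(b)} If (\ref{eq:R}) holds, then $(A_L,B)$ is admissible for $L\ge C\log^3(2+N)$.

{\rm(c)} If $B\lhd A$, then $(A_L,B)$ is admissible for $L\ge C_q\log(2+D)$.

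\noindent In cases {\rm(b)} and {\rm(c)}, the function ${}_{q+1}F_q(\sigma,A_L;B;-z)$ has exact Stieltjes order $\sigma$ whenever $0<\sigma\le a_1-L$.
\end{theorem}
\textbf{Proof.} The first claim of (a) is Lemma~\ref{lm:nec}. Integrating $I[k]\ge0$ in the first variable over $(s,s+1)$ gives $I[v(e^{-u})/u]\ge0$, which is the second.

For (b) and (c), translate so that $a_1=0$. Let $U_L$ and $k_L$ correspond to the pair $(A_L,B)$. Then
\begin{equation}\label{eq:kL}
k_L(u)=k(u)+\frac{e^{Lu}-1}{1-e^{-u}}\ge k(u)+L.
\end{equation}
In case (b) take $\omega=k$. In case (c) take $\omega(u)=v(e^{-u})/u$. Then $|\omega|\le D$ and $h''(w)=\sum_j[(w+a_j)^{-1}-(w+b_j)^{-1}]$. Moreover $k\ge\omega-q$, because $|v|\le q$ and $0<(1-e^{-u})^{-1}-u^{-1}<1$.

In either case Lemmas~\ref{lm:third} and \ref{lm:saddle} show that $e^{h(s)}s^{-L_0}$ is completely monotonic. Here $L_0\le C\log^3(2+N)$ in case (b), and $L_0+q\le C_q\log(2+D)$ in case (c). So $k_L\ge\omega+L_0$ by (\ref{eq:kL}). Write $U_L(s)=e^{h(s)}s^{-L_0}R(s)$. Then $-R'/R$ is the Laplace transform of $k_L-\omega-L_0\ge0$. Hence $R$, and with it $U_L$, is completely monotonic for large $s$.

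The final assertion follows from Lemma~\ref{lm:equiv} and Theorem~\ref{th:exact}(i).~$\square$

\textbf{Remark.} The relation $\lhd$ is invariant under dilations and translations. For the pair (\ref{eq:ex}), parts (a) and (c) therefore show that $((\lambda A)_L,\lambda B)$ is admissible with $L=O(\log\lambda)$. For this new pair the function $v$ takes the value $(4/3)^{L/\lambda}-1-17/4^8$ at $t=(3/4)^{1/\lambda}$. So the criterion $v\ge0$ would require $L$ to grow linearly in $\lambda$.

\paragraph{4. The exact order for large parameters.}
Write $\mathbf a=(\sigma,A)$ and $a_0=\min\mathbf a$. If $a_0>\min B$, then $\alpha^*=\infty$ by Lemmas~\ref{lm:nec} and \ref{lm:equiv}. If $a_0=\min B$, two parameters cancel. So the hypothesis of the next theorem is no restriction.

\begin{theorem}\label{th:asymp}
Suppose $a_0<\min B$, and let $\kappa\in[a_0,\infty]$ be the infimum of those $\alpha$ for which $(\alpha,B)\lhd\mathbf a$. Let $\alpha^*(\lambda)$ be the exact order of ${}_{q+1}F_q(\lambda\sigma,\lambda A;\lambda B;-z)$. Then $\alpha^*(\lambda)\ge\kappa\lambda$ for all $\lambda>0$. If $\kappa<\infty$, then
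\[
\alpha^*(\lambda)=\kappa\lambda+O(\log\lambda),\qquad\lambda\to\infty.
\]
In particular, these functions are generalized Stieltjes functions for all large $\lambda$ if $\kappa<\infty$, and for no $\lambda$ otherwise.
\end{theorem}
\textbf{Proof.} The lower bound follows from Lemma~\ref{lm:equiv}, Theorem~\ref{th:main}(a) and the homogeneity of $\varphi$.

Let $\kappa<\infty$. By continuity $(\kappa,B)\lhd\mathbf a$, and so $(\kappa+\varepsilon,B+\varepsilon)\lhd\mathbf a+\varepsilon$. Put
\[
b=\min B,\qquad d=b-a_0,\qquad\Theta=1+2(\kappa+1)/d,\qquad K=1+q\Theta^2.
\]
We claim that
\begin{equation}\label{eq:stab}
(\kappa+K\varepsilon,B)\lhd\mathbf a+\varepsilon\qquad\text{for }0<\varepsilon\le\min(d/2,1/K).
\end{equation}
Fix $\tau>0$ and $s>-a_0-\varepsilon$, and let $l(y)=\frac12\log(1+\tau^2/y^2)=-\partial_y\varphi(y,\tau)$. Replacing $B+\varepsilon$ by $B$ increases the left side of (\ref{eq:lhd}) by at most $q\varepsilon\,l(s+b)$. Replacing $\kappa+\varepsilon$ by $\kappa+K\varepsilon$ decreases it by at least $(K-1)\varepsilon\,l(s+\kappa+1)$. Now $s+b\ge d/2$, so $s+\kappa+1\le\Theta(s+b)$. Also $l(\Theta y)\ge\Theta^{-2}l(y)$ by concavity of the logarithm. This proves (\ref{eq:stab}).

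Dilate (\ref{eq:stab}) by $\lambda$. The resulting pair has $D=O(\lambda)$. Take $\lambda\varepsilon=C'\log\lambda$ with $C'$ large. By Theorem~\ref{th:main}(c), the pair becomes admissible when the smallest entry of $\lambda(\mathbf a+\varepsilon)$ is lowered by $\lambda\varepsilon$. It stays admissible when the other entries are lowered as well. Lemma~\ref{lm:equiv} now gives $\alpha^*(\lambda)\le\kappa\lambda+KC'\log\lambda$.~$\square$

\paragraph{5. Sharpness.}
In this section $c$ and $C$ denote positive constants that may change from line to line. The examples are functions whose modulus on a vertical line has a second maximum that is much wider than the maximum on the real axis. The next lemma shows that this obstructs positivity.

\begin{lemma}\label{lm:fejer}
Let $\phi$ be the characteristic function of a probability measure, and let $\mu\ge1$. Suppose that $|\phi(\tau)|\le Ce^{-c\mu\tau^2}$ and $|\phi(\pi+\tau)|\ge e^{-K}/C$ for $|\tau|\le\mu^{-1/4}$. Then $K\ge\frac18\log\mu-C'$, where $C'$ depends only on $c$ and $C$.
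\end{lemma}
\textbf{Proof.} The function $|\phi|^2$ is a characteristic function, and $\Lambda(\tau)=(1-\mu^{1/4}|\tau|)_+$ has a non-negative Fourier transform. Hence
\[
\int|\phi(\pi+\tau)|^2\Lambda(\tau)\,d\tau\le\int|\phi(\tau)|^2\Lambda(\tau)\,d\tau.
\]
The left side is at least $C^{-2}e^{-2K}\mu^{-1/4}$, and the right side is $O(\mu^{-1/2})$.~$\square$

For a real polynomial $P(z)=\sum_{j\ge1}c_jz^j$ write
\[
T(r,\tau)=P(r)-\Re P(re^{i\tau})=r(1-\cos\tau)\,Q(r,y),\qquad y=2+2\cos\tau\in[0,4].
\]
Here $Q=\sum c_jr^{j-1}u_j^2$ with $u_j=\sin(j\tau/2)/\sin(\tau/2)$. Each $u_j^2$ is a polynomial in $y$ of degree $j-1$, bounded by $j^2$ on $[0,4]$.

\begin{lemma}\label{lm:poly}
There are $P$ and $\eta>0$ such that $Q\ge0$ on $[0,\infty)\times[0,4]$, and $Q$ lies between two positive multiples of $(r-1)^2+y^2$ on $[0,1+\eta]\times[0,4]$.
\end{lemma}
\textbf{Proof.} Let $P_n=z+2z^{2n}-2z^{2n+1}+z^{4n+1}$. The identity $u_{2n+1}^2-u_{2n}^2=u_{4n+1}$ gives
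\[
Q_n=(1-r^{2n}u_{4n+1})^2+2r^{2n-1}(1-r)u_{2n}^2,
\]
which is non-negative for $r\le1$. Near $y=0$ we have $u_{4n+1}=1-n(2n+1)y+O(y^2)$ and $u_{2n}^2=n^2y+O(y^2)$. With $x=r-1$, the expansion of $Q_n$ at $(1,0)$ therefore starts with $n^2[((2n+1)y-2x)^2-2xy]$. For $Q_*=25Q_1+Q_5$ this gives the positive definite form $25(130y^2-60xy+8x^2)$.

Since $u_5=y^2-3y+1$ and $u_2^2=y$, the only zeros of $Q_1$ with $0\le r\le1$ are $(1,0)$ and $(1,3)$. At the latter point $\tau=\pi/3$, $u_{21}=-2$ and $Q_5=9$. By compactness, $Q_*$ is comparable to $x^2+y^2$ for $r\le1+3\eta$, with some $\eta>0$.

To handle large $r$, fix an integer $p\ge2+2(1+2/\eta)^2$ and put
\[
W(z)=(1+2\eta)^{-M}z^M(z+1)^p(z-1)^2.
\]
Let $r\ge1+\eta$ and $\xi=2r(1-\cos\tau)/(r+1)^2\in[0,1]$. Bernoulli's inequality gives
\[
\frac{|W(re^{i\tau})|}{W(r)}=\Big(1+\frac{(r+1)^2}{(r-1)^2}\xi\Big)(1-\xi)^{p/2}\le(1+\xi)^{p/2-1}(1-\xi)^{p/2}\le1-\xi.
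\]
So $Q_W\ge2(r-1)^2(r/(1+2\eta))^M$ for $r\ge1+\eta$. For large $M$ this exceeds $|Q_*|$ when $r\ge1+3\eta$.

Next, $Q_W(r,0)=O(x^2)$ and $Q_W(1,y)=O(y^2)$, so $Q_W$ and its gradient vanish at $(1,0)$. By Markov's inequality, its second derivatives on $[0,1+\eta]\times[0,4]$ are $O\big(M^6((1+\eta)/(1+2\eta))^M\big)$, which tends to $0$. Hence $P=25P_1+P_5+W$ has the required properties when $M$ is large.~$\square$

For this $P$ we have $T\ge0$. For small $\tau$ we also have $T(1,\tau)\ge c\tau^2$ and $T(1,\pi+\tau)\le C\tau^4$.

\begin{theorem}\label{th:sharp}
{\rm(a)} There are $c>0$ and pairs satisfying (\ref{eq:R}), with arbitrarily large $N$, such that $(A_L,B)$ is not admissible for $L=c\log^3(2+N)$.

{\rm(b)} For some $q$ there are parameters as in Theorem~\ref{th:asymp}, with $\kappa<\infty$, such that $\alpha^*(\lambda)\ge\kappa\lambda+c\log\lambda$ for some $c>0$ and all large $\lambda$.
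\end{theorem}
\textbf{Proof.} In both parts we use the following consequence of Lemma~\ref{lm:nec}. For an admissible pair, $\phi(\tau)=U(\lambda s_0+i\lambda\tau)/U(\lambda s_0)$ is a characteristic function, and $-\log|\phi(\tau)|=I[k(u/\lambda)](s_0,\tau)$ provided that $\lambda s_0>-a_1$.

(a) Let $s_0$ be large. Let $\chi\le2e^{2s_0}$ be a continuous probability density supported in $[1,1+e^{-2s_0}]$, and put $\omega(u)=\sum_jc_je^{(j+1)s_0}(u/j)\chi(u/j)$. Then $|\omega|\le e^{Cs_0}$ and
\[
I[\omega](s,\tau)=e^{s_0}\int T(e^{s_0-\xi s},\xi\tau)\chi(\xi)\,d\xi\ge0.
\]
In particular, $I[\omega](s_0,\tau)=e^{s_0}T(1,\tau)+O(1)$ for $|\tau|\le4$.

By Weierstrass's theorem there are real $\gamma_j$ with $|\sum_{j=1}^n\gamma_je^{-ju}-\omega(u)|\le1/2$ on $(0,\infty)$. Take
\[
A=(0,\lambda,\ldots,n\lambda),\qquad B=(1,\lambda+\gamma_1,\ldots,n\lambda+\gamma_n).
\]
As $\lambda\to\infty$, $k(u/\lambda)\to1+\sum\gamma_je^{-ju}$ uniformly. Put $L=s_0^3/200$, and fix $\lambda\ge L$ so large that $\omega(u)\le k(u/\lambda)\le\omega(u)+2$. Then (\ref{eq:R}) holds and $\log(2+N)\le Cs_0$. By (\ref{eq:kL}),
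\[
\omega(u)\le k_L(u/\lambda)\le\omega(u)+(L+2)e^u.
\]
If $(A_L,B)$ were admissible, Lemma~\ref{lm:fejer} would apply with $\mu=e^{s_0}$ and $K=8(L+2)/(s_0-1)^2$. But $K\sim s_0/25$, which is impossible for large $s_0$. Finally, $N\to\infty$ as $s_0\to\infty$ by Theorem~\ref{th:main}(b).

(b) Now put $s_0=\log(1+\eta)$, $m=I[e^{-u}]$ and $\Delta=(s-s_0)^2+(\tau-\pi)^4$. For a measure $\nu$, let $J\nu\in\mathbb{R}^6$ consist of the values of $I,I_s,I_{\tau\tau},I_\tau,I_{s\tau},I_{\tau\tau\tau}$ at $(s_0,\pi)$, where $I=I[\nu]$. Up to sign, these are the integrals against $e^{-s_0u}\nu(du)$ of the linearly independent functions
\[
\frac{1-\cos\pi u}u,\quad1-\cos\pi u,\quad u\cos\pi u,\quad\sin\pi u,\quad u\sin\pi u,\quad u^2\sin\pi u.
\]
If $J\nu=0$, Taylor's formula gives $|I[\nu]|\le C\|I[\nu]\|_{C^4}\Delta$ on a small disk about $(s_0,\pi)$. We first construct $\nu$ with
\begin{equation}\label{eq:margin}
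J\nu=0,\qquad I[\nu]\ge c\,m\min(1,\Delta)\quad\text{for all }s,\tau>0.
\end{equation}

Let $\nu_0$ have masses $jc_je^{js_0}$ at the integers $j$. Then $I[\nu_0]=T(e^{s_0-s},\tau)$ and $J\nu_0=0$. Add to $e^{-u}du$ non-negative masses of size $O(1/\varepsilon)$ at the points $2j\pm\varepsilon$, $j=1,2,3$, so that the last three components of $J$ vanish. This is possible for small $\varepsilon$, because the six vectors $\varepsilon^{-1}\sin\pi u\,(1,u,u^2)$ at these points tend to the vectors of a basis and their negatives. The added masses change $I(s_0,\pi)$ by $O(\varepsilon)$. We thus obtain $\nu_1$ with
\[
I[\nu_1]\ge m,\qquad I[\nu_1](s_0,\pi)<m(s_0,3\pi).
\]
The first three functions in the list are linearly independent on $\{1,2,3\}$, and the others vanish there. So there is a signed measure $\nu_2$ on this set with $J(\nu_1+\nu_2)=0$. Put $\nu=\nu_0+\theta(\nu_1+\nu_2)$ with small $\theta>0$.

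By periodicity, $I[\nu_2]=-I[\nu_1](s_0,\pi)$ at all points $(s_0,n\pi)$ with $n$ odd. Take disks of a small fixed radius about these points. On those with $n\ge3$ we have $m+I[\nu_2]\ge cm$, and so $I[\nu]\ge c\theta m$. On the disk with $n=1$ we have $I[\nu]\ge(c-C\theta)\Delta$. Outside the disks $Q\ge c$ and $|I[\nu_2]|\le Ce^{-s}(1-\cos\tau)$. There $I[\nu_0+\theta\nu_2]\ge0$, and so $I[\nu]\ge\theta m$. This proves (\ref{eq:margin}).

Call $\nu'$ \emph{close} to $\nu$ if $I[\nu'-\nu]\ge-\varepsilon m$ everywhere and $\|I[\nu'-\nu]\|_{C^4}\le\varepsilon$ on the first disk, with $\varepsilon$ small. If also $J\nu'=0$, then $\nu'$ satisfies (\ref{eq:margin}) with a smaller $c$. We now make three changes, each of which can be arbitrarily small in this sense.

First, replace each atom of $\nu$ by a continuous density concentrated near it. This is a small change because $m\ge\log(1+\tau^2)/(2(s+1)^2)$, while for nearby points $u,u'\ge1/2$ the values of $I$ for unit masses differ by at most
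\[
Ce^{-s/4}\min(1,\tau^2)\min(1,|u-u'|(1+\tau)).
\]

Second, by Weierstrass's theorem, approximate the resulting density by a sum $\sum_{j=1}^n\gamma_je^{-ju}$, with an error that is a small multiple of $e^{-u}$. The map $J$ sends such sums onto $\mathbb{R}^6$, since the six functions above are linearly independent. So we may assume that $J$ vanishes on our sum and has rank $6$ in $\gamma=(\gamma_1,\ldots,\gamma_n)$.

Third, take $A=(0,1,\ldots,n)$ and $B=(\varepsilon^2,1+\varepsilon\gamma_1,\ldots,n+\varepsilon\gamma_n)$. Then
\[
\frac{v(e^{-u})}{\varepsilon u}=\int_0^\varepsilon e^{-\varepsilon xu}dx+\sum_{j=1}^ne^{-ju}\int_0^{\gamma_j}e^{-\varepsilon xu}dx.
\]
The first term lies in $[0,\varepsilon]$. The second equals $\sum\gamma_je^{-ju}+O(\varepsilon e^{-u/2})$, and $I[e^{-u/2}]\le4m$. The image of the right side under $J$ is smooth in $(\varepsilon,\gamma)$ near $\varepsilon=0$. By the implicit function theorem, a change of $\gamma$ by $O(\varepsilon)$ makes it vanish.

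We now have a fixed pair $B\lhd A$, with $a_1<\min B$, for which $F=I[v(e^{-u})/u]$ satisfies
\[
F(s_0,\tau)\ge c\tau^2,\qquad F(s_0,\pi+\tau)\le C\tau^4\qquad\text{for small }\tau.
\]
Dilate the pair by $\lambda$ and raise the last entry of $\lambda B$ by $L\ge1$. For the new pair, $k(u/\lambda)-\lambda v(e^{-u})/u$ lies between $-C$ and $C+L$. If this pair is admissible, Lemma~\ref{lm:fejer} applies with $\mu=\lambda$ and $K=CL$. Hence $L\ge c\log\lambda$ for large $\lambda$.

Finally, use $A+1$ as the numerator parameters in (\ref{eq:f}) and the first $n$ entries of $B+1$ as the denominator parameters. Let $\beta$ be the last entry of $B+1$. Then $\kappa\le\beta$, and Lemma~\ref{lm:equiv} gives $\alpha^*(\lambda)\ge\beta\lambda+c\log\lambda$.~$\square$

\textbf{Remark.} By the proof of Theorem~\ref{th:asymp}, part (b) also shows that the logarithm in Theorem~\ref{th:main}(c) cannot be replaced by a function of smaller order when $q$ is large enough. We have not determined the least such $q$. The constants $C_q$ come from a compactness argument and are not computed here.

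\end{document}
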